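\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Slopes and implied existence of Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Momin proved that non-vanishing of cylindrical contact homology on the complement of a link of Reeb orbits forces a closed orbit in a given simple homotopy class, provided that the link is elliptic or the class is proper. We give a short proof which treats both cases at once. In place of the intersection theory of punctured curves it uses one relation in the first homology of a torus around the link. The argument also bounds the period of the orbit, and it covers some situations in which neither hypothesis holds.
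\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(V,\xi)$ is a closed co-oriented contact $3$-manifold, $L\subset V$ is a link transverse to $\xi$, and $[a]$ is a free homotopy class of loops in $V\setminus L$. We write $\Lambda$ for the set of contact forms $\lambda$ which define $\xi$ with its co-orientation and whose Reeb vector field $X_\lambda$ is tangent to $L$. Under the name \emph{implied existence}, Momin \cite{Momin} studied problems of the following kind.

\begin{quote}
\textbf{Question:} Suppose the Reeb flow of one form $\lambda_0\in\Lambda$ is well understood. When must another form $\lambda\in\Lambda$ have a closed orbit in $[a]$?
\end{quote}

\noindent His answer comes from counting holomorphic cylinders in $\R\times(V\setminus L)$. The main difficulty is to show that such cylinders cannot approach $\R\times L$ when they degenerate. The purpose of this note is to deduce this from a comparison of slopes on a torus, and so to obtain a short proof of his theorem.

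\subsection{Contact homology of the complement}

Closed orbits may be multiply covered, and $T(x)$ denotes the period of $x$. A form is \emph{non-degenerate} if all of its closed orbits are. The class $[a]$ is \emph{simple} if it contains no multiply covered loop.

\begin{definition}
A form $\lambda_0\in\Lambda$ is a \emph{model} if it is non-degenerate, none of its closed orbits in $V\setminus L$ is contractible in $V\setminus L$, and its closed orbits in $[a]$ are simply covered.
\end{definition}

The last condition is automatic when $[a]$ is simple. The closed orbits of a model in $[a]$ generate a chain complex, under the hypotheses of either theorem below. Its differential counts holomorphic cylinders disjoint from $\R\times L$ for a generic cylindrical almost-complex structure $J$ (see Section \ref{sec-complex}). We denote its homology by $CCH^{[a]}_*(\lambda_0,J\mbox{ rel }L)$. The \emph{action} of a chain is the largest period of an orbit occurring in it.

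\subsection{The implied existence theorem}

One calls $[a]$ a \emph{proper link class} if there is no homotopy from a loop in $[a]$ to a closed orbit in $L$ which stays in $V\setminus L$ until its last moment.\footnote{Multiple covers of the components of $L$ count as closed orbits in $L$, as they do in the proofs in \cite{Momin}.} The following is \cite[Theorem 1.5]{Momin}, with the conditions on the auxiliary form written out.

\begin{theorem}[Momin]\label{thm-momin}
Let $\lambda\in\Lambda$, let $[a]$ be simple, and let $\lambda_0$ be a model. Assume one of the following.
\begin{itemize}
\item[$(E)$] Every closed orbit in $L$ is non-degenerate and elliptic for $\lambda$ and for $\lambda_0$, and has the same Conley--Zehnder index for both.
\item[$(PLC)$] The class $[a]$ is a proper link class, and every disc whose boundary lies in $L$ and is non-zero in $H_1(L)$ meets $L$ at an interior point.
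\end{itemize}
If $CCH^{[a]}_*(\lambda_0,J\mbox{ rel }L)\neq0$ for some generic $J$, then $\lambda$ has a closed orbit in $[a]$.
\end{theorem}

The form $\lambda$ may be degenerate, and it may have closed orbits which are contractible in $V\setminus L$.

\subsubsection{The hypothesis $(S)$}

We will see that the two alternatives are the extreme cases of a single condition. Around the components $K$ of $L$ fix disjoint tubular neighborhoods $N_K\cong\R/\Z\times D^2$ with coordinates $(\theta,z)$. We require that $K=\{z=0\}$, that $\theta$ increases along the Reeb flow on $K$, and that along $K$ the oriented tangent planes of the discs are the planes $\xi$. A loop in $N_K\setminus K$ has a class $(p,q)\in H_1(N_K\setminus K)=\Z^2$, where $p$ is the degree of $\theta$ and $q$ is the winding number of $z$. If $p\geq1$, its \emph{slope} is $q/p$.

For $\mu\in\Lambda$, the \emph{rotation number} $\rho_K(\mu)\in\R$ is the average number of turns which the linearized Reeb flow makes in the $z$-plane per circuit of $K$. It depends continuously on $\mu$ in the $C^\infty$ topology.

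\begin{definition}
A rational number is a \emph{critical slope} at $K$ if it is the slope of a loop in $N_K\setminus K$ which, as a loop in $V\setminus L$, is contractible or belongs to $[a]$.

The pair $(\lambda,\lambda_0)$ satisfies $(S)$ if for each $K$ there is an interval $I_K$, either open or consisting of one irrational number, which contains $\rho_K(\lambda)$ and $\rho_K(\lambda_0)$ but no critical slope.
\end{definition}

\begin{theorem}\label{thm-main}
Let $\lambda\in\Lambda$, let $\lambda_0$ be a model, and assume $(S)$. If, for some generic $J$, a non-zero class in $CCH^{[a]}_*(\lambda_0,J\mbox{ rel }L)$ is represented by a cycle of action $A$, then $\lambda$ has a closed orbit in $[a]$ of period at most $A\cdot\max(\lambda/\lambda_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-momin}]
It suffices to check $(S)$. In case $(E)$, for either form the number $\rho_K$ is irrational and $\mathrm{CZ}(K^k)=2\lfloor k\rho_K\rfloor+1$ for all $k\geq 1$ \cite[Appendix]{HWZ3}. Hence $\rho_K(\lambda)=\rho_K(\lambda_0)$, and we let $I_K$ consist of this number.

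In case $(PLC)$, a loop of class $(p,q)$ with $p\geq1$ can be shrunk onto $K^p$ without touching $L$ before the last moment. So it is not in $[a]$. Nor is it contractible in $V\setminus L$, for then $K^p$ would bound a disc with interior disjoint from $L$. Thus there are no critical slopes, and we take $I_K=\R$.
\end{proof}

\begin{example}
Let $L=K_1\sqcup K_2$ be the Hopf link in $S^3$, with each component framed by a spanning disc. Let $[a]$ link $q$ times with $K_1$ and $p$ times with $K_2$, where $p,q>0$ are coprime. This is not a proper link class. The only critical slope is $q/p$ at $K_1$ and $p/q$ at $K_2$. Condition $(S)$ says that at each component the two rotation numbers lie strictly on the same side of the critical slope. The components may be hyperbolic or degenerate, as in \cite{HMS}.
\end{example}

\subsection{Comments and outline}

\subsubsection{Earlier work}

The overall plan is Momin's: place $\lambda$ between two multiples of $\lambda_0$, stretch the neck, and reach degenerate forms by approximation. In \cite{Momin} the cylinders are kept away from $L$ by six compactness propositions. The three for the elliptic case rest on Siefring's intersection pairing \cite{Siefring}. Branched covers of $\R\times L$ can contribute negatively to this pairing, so their contributions have to be estimated and then cancelled along the tree of a holomorphic building.

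The later treatments known to us concern special cases. For proper link classes the argument is topological already in \cite{Momin}, and versions with period bounds are used by Alves and Pirnapasov \cite{AP} and by Albach \cite{Albach}. The closest work is that of Hryniewicz, Momin and Salom\~ao \cite{HMS} on the Hopf link. They compare linking numbers with rotation numbers, both for holomorphic curves and in the passage to degenerate forms, and our slopes are a local substitute for their linking numbers. The bounds on asymptotic winding go back to Hofer, Wysocki and Zehnder \cite{HWZ2}. The device of cutting out the part of a nearly broken curve that lies close to an orbit is familiar from embedded contact homology; see for example \cite[Section 3]{HN}. Deforming trivial cylinders in a one-parameter family is also a known method, used in link complements in \cite{ADMP}.

\subsubsection{What is simpler here}

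Our contribution is condition $(S)$ and Proposition \ref{prop-key}, which takes the place of all six compactness propositions. Its proof never examines the components of a building that lie in $\R\times L$, and it needs no intersection numbers at infinity. The algebra is reduced to counting the boundary of a one-dimensional moduli space. We neither use nor reprove the functoriality and invariance of $CCH_*$. The analytic results that we quote are general ones which do not involve $L$, and the same tools are needed in \cite{Momin}.

\subsubsection{Outline}

Section \ref{sec-setup} fixes notation and states the results on holomorphic curves that we quote. Section \ref{sec-slopes} contains the slope argument. In Section \ref{sec-complex} we show that non-zero homology forces the existence of cylinders. The proof of Theorem \ref{thm-main} is completed in Section \ref{sec-degenerate}.

\section{Geometric and analytic background}\label{sec-setup}

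From now on $\lambda\in\Lambda$, the form $\lambda_0$ is a model, and $(S)$ holds.

\subsection{Almost-complex structures}

Let $W=\R\times V$, with coordinate $s$ on $\R$, projection $\pi:W\to V$ and symplectic form $\omega=d(e^s\lambda_0)$. Put $Z=\R\times L$. A positively oriented complex structure $j$ on $\xi$ determines, for each $\mu\in\Lambda$, the $\R$-invariant structure $J_\mu$ with $J_\mu\partial_s=X_\mu$ and $J_\mu|_\xi=j$. It preserves $TZ$. We fix $j$ so that $J=J_{\lambda_0}$ is \emph{generic}, meaning that all somewhere injective finite energy $J$-holomorphic curves are regular. Such $j$ form a residual set \cite{Dragnev}.

Write $\lambda=e^h\lambda_0$, and choose $b<\min h$ and $c>\max h$. Let $\J$ be the set of $\omega$-compatible almost-complex structures which preserve $TZ$ and equal $J$ outside $(b,c)\times V$. If a compatible structure $J'$ preserves $TZ$, then the metric $\omega(\cdot,J'\cdot)$ makes $TZ$ orthogonal to its symplectic complement. This is a convex condition on metrics, and polar decomposition turns any metric satisfying it into a compatible structure preserving $TZ$. Hence $\J$ is path connected, and such structures can be patched using cut-off functions.

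\subsubsection{Stretching the neck}

In the coordinate $\sigma=s-h$ we have $\omega=d(e^\sigma\lambda)$. By patching, choose an element of $\J$ which in this coordinate equals $J_\lambda$ on a thin collar $\{|\sigma|\leq\delta\}\subset(b,c)\times V$. For $R>0$, define $J^R\in\J$ by changing it on the collar so that
\[
J^R\partial_\sigma=(1+R\beta(\sigma))X_\lambda,\qquad J^R|_\xi=j .
\]
Here $\beta\geq0$ has integral $1$ and support in $(-\delta,\delta)$. Reparametrizing $\sigma$ identifies the collar with a neck of length $R+2\delta$ carrying $J_\lambda$.

\subsection{Holomorphic cylinders}

Let $\Orb$ be the set of closed $\lambda_0$-orbits in $[a]$. By non-degeneracy, only finitely many of them have period below a given bound. For $x,y\in\Orb$ and $J'\in\J$, let $\M_{J'}(x;y)$ be the space of finite energy $J'$-holomorphic cylinders in $W\setminus Z$ with positive end at $x$ and negative end at $y$, modulo reparametrization. For such a cylinder $u$, the map $\pi\circ u$ extends to a map from $C=[-\infty,\infty]\times S^1$ to $V\setminus L$. As $C$ is compact, $\M_{J'}(x;y)$ is open in the space of all $J'$-holomorphic cylinders from $x$ to $y$. Stokes' theorem bounds the energy of $u$ in terms of $T(x)$, also when the neck is stretched, and gives
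\begin{equation}\label{eq-stokes}
T(y)\leq e^{c-b}\,T(x),\qquad\mbox{and}\qquad T(y)\leq T(x)\ \mbox{ if } J'=J.
\end{equation}

We consider sequences $u_n\in\M_{J_n}(x;y)$ of three kinds:
\begin{enumerate}
\item[(i)] $J_n=J$, and the $u_n$ are non-trivial and taken modulo translation;
\item[(ii)] $J_n\to J_\infty$ in $\J$;
\item[(iii)] $J_n=J^{R_n}$ with $R_n\to\infty$, and $\lambda$ is non-degenerate.
\end{enumerate}

\begin{theorem}[Compactness {\cite[Section 10]{BEHWZ}}]\label{thm-sft}
In each case a subsequence converges to a stable holomorphic building. In particular, there are a finite set $\Gamma$ of disjoint circles in the interior of $C$, reparametrizations $\phi_n$ of $C$ preserving its orientation and its ends, and a continuous map $v:C\to V$, with the following properties.
\begin{itemize}
\item The maps $v_n=\pi\circ u_n\circ\phi_n$ converge uniformly to $v$.
\item On the interior of each component $S$ of $C\setminus\Gamma$, the maps $u_n\circ\phi_n$ converge locally uniformly, after changes of the $\R$-coordinate, to a holomorphic curve $u_S$ of the building.
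\item Each circle in $\Gamma$ either represents a node or is mapped by $v$ onto a closed orbit. In the latter case it joins a negative puncture in one level to a positive puncture in the next level down.
\end{itemize}
If there are no nodes, the Fredholm indices of the $u_S$ add up to that of $u_n$.
\end{theorem}

In case (i) all levels are $J$-holomorphic. In case (ii) one level is $J_\infty$-holomorphic and the others are $J$-holomorphic. In case (iii) there are, from top to bottom, some levels for $J$, one in the completion of $\{\sigma\geq0\}$, some for $J_\lambda$, one in the completion of $\{\sigma\leq0\}$, and some for $J$. Every level thus lies in a copy of $\R\times V$ in which $Z$ is holomorphic and whose ends carry $J_{\lambda_0}$ or $J_\lambda$.

The next lemma is the usual consequence of exactness. We say that a circle in $C$ is \emph{essential} if it separates the two ends. The side of a circle containing the positive end is \emph{above} it.

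\begin{lemma}\label{lem-tree}
There are no nodes. Each $\gamma\in\Gamma$ is a negative puncture of the adjacent component above it and a positive puncture of the one below it. Orient $\gamma$ so that $v|_\gamma$ follows the Reeb flow. Then $v_n|_\gamma$ belongs to $[a]$ if $\gamma$ is essential, and is contractible in $V\setminus L$ otherwise.
\end{lemma}

\begin{proof}
Suppose there are $m$ non-constant components, $g$ constant components, $d$ nodes and $k$ other circles. The dual graph is a tree, so $k+d=m+g-1$. By Stokes' theorem every non-constant component has a positive puncture. There are $k+1$ positive punctures in all, so $m\leq k+1$ and $d\leq g$. Stability gives $3g\leq2d$. Hence $d=g=0$, and each component has exactly one positive puncture. The second assertion follows by descending the tree from the positive end. Consequently $\gamma$ is oriented as the boundary of the region below it. This region is a disc or an annulus ending at $y$, and $v_n$ maps it into $V\setminus L$.
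\end{proof}

\subsection{Behavior near $Z$}

For $\mu\in\Lambda$, let $\nabla_t$ be the connection on $\xi|_K$ whose parallel transport is the linearized Reeb flow. The \emph{asymptotic operator} $-j\nabla_t$, acting on sections of $\xi$ over the cover $K^p$, is self-adjoint and has discrete spectrum. Its eigensections with eigenvalue $\nu$ are the non-zero periodic solutions of
\begin{equation}\label{eq-eigen}
\nabla_t\eta=\nu\,j\eta .
\end{equation}
They vanish nowhere, and so have a winding number in the coordinate $z$.

\begin{theorem}\label{thm-local}
Let $u$ be a connected finite energy curve in one of the levels above, not contained in $Z$.
\begin{enumerate}
\item \cite[Section 2.6]{MS} The intersections of $u$ with $Z$ are isolated and have positive local index. They therefore persist under $C^0$-small perturbations of $u$.
\item \cite{HWZ1} Suppose $u$ has a puncture asymptotic to $K^p$. Then $\pi\circ u$ maps small loops around the puncture, oriented along the flow, to loops of class $(p,q)$ in $N_K\setminus K$, where $q$ is the winding number of an eigensection. The eigenvalue is negative at a positive puncture and positive at a negative puncture.
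\end{enumerate}
\end{theorem}

\subsection{Transversality and gluing}

A cylinder with an end at an orbit in $\Orb$ is not a multiple cover, so its injective points are dense. It follows that all elements of $\M_J(x;y)$ are regular. The trivial cylinders have index $0$, and the others have index at least $1$ because they can be translated. It also follows that every element of $\M_{J'}(x;y)$ has an injective point in $(b,c)\times(V\setminus L)$, where elements of $\J$ can be perturbed freely. So the standard theory of somewhere injective cylinders applies, in the following form.

\begin{theorem}\label{thm-gluing}
\mbox{}
\begin{enumerate}
\item \cite{Dragnev}, \cite[Lecture 7]{Wendl} Any path $(J_\tau)_{\tau\in[0,1]}$ in $\J$ can be perturbed in $\J$, with fixed endpoints, so that for all $x,y\in\Orb$ the space of pairs $(\tau,u)$ with $0<\tau<1$ and $u\in\M_{J_\tau}(x;y)$ of index $k$ is transversely cut out, of dimension $k+1$.
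\item \cite[Section 1.9]{EGH}, \cite{BM}, \cite[Section 5]{Pardon} Call \emph{rigid} the index $1$ cylinders for $J$ modulo translation, and the pairs $(\tau,u)$ of index $-1$. A two-level broken cylinder with rigid levels, at least one of them for $J$, is the limit of exactly one end of the corresponding one-dimensional moduli space of cylinders in $W$. Coherent orientations give signs to the rigid objects, and the sign $+1$ to trivial cylinders, so that with the standard conventions each such end is counted with the product of the signs of its levels.
\end{enumerate}
\end{theorem}

Glued cylinders project uniformly close to the broken cylinder in $V$. They therefore avoid $Z$ if both levels do.

\section{Slopes and compactness}\label{sec-slopes}

\begin{lemma}\label{lem-sturm}
Let $\mu\in\Lambda$, and let $\eta$ be an eigensection over $K^p$ with eigenvalue $\nu$ and winding number $q$. Then $q/p\geq\rho_K(\mu)$ if $\nu\geq0$, and $q/p\leq\rho_K(\mu)$ if $\nu\leq0$.
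\end{lemma}

\begin{proof}
Measure the argument $\varphi$ of a vector in full turns. Under the linearized flow it obeys an equation $\dot\varphi=F(t,\varphi)$. By \eqref{eq-eigen}, the argument of $\eta$ obeys $\dot\varphi=F(t,\varphi)+\nu G(t,\varphi)$, where $G>0$ because $(\eta,j\eta)$ is a positive basis. Compare two solutions with the same initial value as $t\to\infty$. Their average gains per circuit of $K$ are $\rho_K(\mu)$ and $q/p$.
\end{proof}

\begin{proposition}\label{prop-key}
In each of the cases {\rm(i)--(iii)}, the image of the limit map $v$ is disjoint from $L$.
\end{proposition}

\begin{proof}
The $u_n$ avoid $Z$. By Theorem \ref{thm-local}(1), each $u_S$ is therefore either contained in $Z$ or disjoint from it. Likewise, a closed orbit is either contained in $L$ or disjoint from it. So for each component $K$ of $L$, the set $v^{-1}(K)$ is a union of circles of $\Gamma$ and closures of components $S$. It does not meet $\partial C$.

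Suppose that $v^{-1}(K)$ is not empty. Add thin collars to it to obtain a compact surface $P\subset C$ with $v(P)$ in the interior of $N_K$. Its boundary is a non-empty collection of circles $\gamma_i$. Each $\gamma_i$ is parallel to a circle of $\Gamma$, and it surrounds a puncture, asymptotic to a cover of $K$, of a curve $u_S$ disjoint from $Z$. Put $\epsilon_i=1$ if this puncture is negative and $\epsilon_i=-1$ if it is positive. Orienting the $\gamma_i$ along the flow, we have $\partial P=\sum\epsilon_i\gamma_i$.

Let $(p_i,q_i)$ be the class of $v|_{\gamma_i}$ in $H_1(N_K\setminus K)$, so that $p_i\geq1$. For large $n$ this is also the class of $v_n|_{\gamma_i}$, and $v_n$ maps \emph{all of} $P$ into $N_K\setminus K$. Therefore
\begin{equation}\label{eq-sum}
\sum_i\epsilon_i\,(p_i,q_i)=0 .
\end{equation}

By Lemma \ref{lem-tree}, each slope $q_i/p_i$ is critical, and so lies outside $I_K$. By Theorem \ref{thm-local}(2) and Lemma \ref{lem-sturm}, we have $\epsilon_i(q_i/p_i-\rho_i)\geq0$, where $\rho_i$ is one of the numbers $\rho_K(\lambda),\rho_K(\lambda_0)\in I_K$. Hence $q_i/p_i$ lies strictly above the whole interval $I_K$ when $\epsilon_i=1$, and strictly below it when $\epsilon_i=-1$. For any fixed $r\in I_K$, every term of
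\[
\sum_i\epsilon_i\,(q_i-rp_i)
\]
is then positive. But the sum vanishes by \eqref{eq-sum}, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor-limits}
In cases {\rm(i)} and {\rm(ii)}, each level of the limit is a single cylinder, disjoint from $Z$, with both ends in $\Orb$. In case {\rm(iii)}, $\lambda$ has a closed orbit in $[a]$ of period at most $e^c\,T(x)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-key}, for $\gamma\in\Gamma$ and large $n$ the closed orbit $v|_\gamma$ is homotopic to $v_n|_\gamma$ in $V\setminus L$. By Lemma \ref{lem-tree}, it belongs to $[a]$ if $\gamma$ is essential and is contractible in $V\setminus L$ otherwise.

In cases (i) and (ii) it is an orbit of the model $\lambda_0$. So every $\gamma$ is essential, and the first assertion follows. In case (iii), a path in $C$ from the positive end to the negative end can be chosen to cross only the essential circles, and it descends one level at each crossing. Where it leaves the level in the completion of $\{\sigma\geq0\}$, it crosses a circle which is mapped to a $\lambda$-orbit in $[a]$. Stokes' theorem, applied to the components above that circle along the path, bounds the period of this orbit by $e^c\,T(x)$.
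\end{proof}

\section{The chain complex of the complement}\label{sec-complex}

\subsection{The boundary map}

As in \cite{Momin}, the coefficient ring is $\Q[H_2(V;\Z)/H]$, where $H$ is a subgroup of $\ker c_1(\xi)$. After a choice of reference surfaces, each cylinder $u$ has a class $[u]\in H_2(V;\Z)$ \cite{EGH}. This class is locally constant, additive under gluing, and zero for trivial cylinders. For a finite set of signed cylinders, $\#$ denotes the sum of the weights $\pm e^{[u]}$. A superscript on a moduli space denotes the index.

On the free module generated by $\Orb$, put
\[
\partial x=\sum_{y\in\Orb}\#\big(\M^1_J(x;y)/\R\big)\,y .
\]
This is the differential of \cite[Section 4.1]{Momin}; no covering multiplicities appear because the orbits in $\Orb$ are simply covered. By Corollary \ref{cor-limits}, limits of type (i) consist of cylinders of the same kind, each of index at least $1$. So $\M^1_J(x;y)/\R$ is finite, and by \eqref{eq-stokes} the sum is finite and $\partial$ does not increase the action. In the same way, Corollary \ref{cor-limits} and Theorem \ref{thm-gluing}(2) identify the ends of $\M^2_J(x;y)/\R$ with the pairs counted by $\partial^2$. Hence $\partial^2=0$, and $CCH^{[a]}_*(\lambda_0,J\mbox{ rel }L)$ is defined.

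\subsection{Existence of cylinders}

\begin{proposition}\label{prop-cylinders}
Suppose that some cycle $\alpha$ of action $A$ is not a boundary. Then for every $J'\in\J$ there are $x,y\in\Orb$ with $T(x)\leq A$ and $\M_{J'}(x;y)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose this fails for $J'$. Choose a path $J_\tau$ in $\J$ from $J$ to $J'$ as in Theorem \ref{thm-gluing}(1). For $x,y\in\Orb$ with $T(x)\leq A$, let
\[
\N^k(x;y)=\{(\tau,u)\mid\tau\in[0,1],\ u\in\M^k_{J_\tau}(x;y)\}.
\]
There are no such pairs with $\tau=1$. At $\tau=0$ all cylinders are regular, and only the trivial ones have index $\leq0$. Thus $\N^k(x;y)$ is empty for $k<-1$ and is discrete for $k=-1$. For $k=0$ it is a $1$-manifold, whose boundary is the trivial cylinder if $x=y$ and is empty otherwise.

By Corollary \ref{cor-limits} and \eqref{eq-stokes}, any sequence in $\N^k(x;y)$ has a subsequence whose limit consists of one element of some $\N^l(x';y')$ with $T(x')\leq A$, together with $J$-holomorphic cylinders in $W\setminus Z$. Here $l\geq-1$, and each of the other cylinders has index at least $1$. For $k=-1$ there can be no other cylinders, so $\N^{-1}(x;y)$ is finite. In view of \eqref{eq-stokes}, we may define
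\[
\K x=\sum_{y\in\Orb}\#\N^{-1}(x;y)\,y\qquad\mbox{for } T(x)\leq A .
\]
For $k=0$ a broken limit has exactly two levels, of indices $-1$ and $1$ in either order. By Theorem \ref{thm-gluing}(2), adding all such pairs compactifies $\N^0(x;y)$ to a compact oriented $1$-manifold. Counting its boundary for each $y$ gives
\[
x=\partial\K x+\K\partial x\qquad\mbox{for } T(x)\leq A .
\]
Hence $\alpha=\partial\K\alpha$, which is a contradiction.
\end{proof}

\section{Degenerate forms and the end of the proof}\label{sec-degenerate}

\subsection{Approximation by non-degenerate forms}

We use the local form of the genericity of non-degenerate contact forms \cite[Appendix]{ABW}: for any contact form $\mu$ and any open set $U\subset V$, there are arbitrarily $C^\infty$-small functions $g$, vanishing outside $U$, such that all closed orbits of $e^g\mu$ which meet $U$ are non-degenerate.

\begin{lemma}\label{lem-perturb}
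There are non-degenerate forms $\lambda_n\in\Lambda$ converging to $\lambda$ in $C^\infty$, with $\rho_K(\lambda_n)=\rho_K(\lambda)$ whenever $\rho_K(\lambda)$ is irrational.
\end{lemma}

\begin{proof}
The Reeb vector field of $e^g\lambda$ is $e^{-g}(X_\lambda+Y)$, where $Y\in\xi$ is determined by $d\lambda(Y,\cdot)|_\xi=dg|_\xi$.

If $\rho_K(\lambda)$ is irrational, then all covers of $K$ are non-degenerate, by Lemma \ref{lem-sturm} with $\nu=0$. Near each of the other components take $g=\frac{\epsilon}{2}\,d\lambda(z,jz)$, regarding $z$ as a vector in $\xi|_K$, and cut $g$ off inside $N_K$. Then $Y=-\epsilon jz+O(|z|^2)$. So $K$ remains an orbit, and its linearized flow is given by \eqref{eq-eigen} with $\nu=-\epsilon$. For all but countably many $\epsilon$, every cover of $K$ is now non-degenerate. We may therefore assume that all closed orbits in $L$ are non-degenerate for $\lambda$.

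Let $\mathcal F$ be the Fr\'echet space of functions $g$ whose $2$-jet vanishes along $L$. These change neither the Reeb field nor its linearization along $L$. Let $\mathcal F_m$ consist of those $g\in\mathcal F$ for which all closed orbits of $e^g\lambda$ of period at most $m$ are non-degenerate. This set is open by the Arzel\`a--Ascoli theorem. It is also dense. Indeed, given $g\in\mathcal F$, a small closed neighborhood of $L$ contains no closed orbit of period at most $m$ besides those in $L$, and we can apply the quoted result with $U$ the complement of this neighborhood. By Baire's theorem $\bigcap_m\mathcal F_m$ contains functions arbitrarily close to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
Suppose first that $\lambda$ is non-degenerate. Apply Proposition \ref{prop-cylinders} to $J^R$ for $R=1,2,\dots$. By \eqref{eq-stokes} only finitely many pairs $(x,y)$ can occur, so we obtain a sequence of type (iii) with $T(x)\leq A$. Corollary \ref{cor-limits} gives a closed $\lambda$-orbit in $[a]$ of period at most $e^cA$. Here $e^c$ can be any number larger than $\max(\lambda/\lambda_0)$.

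In general, take $\lambda_n\to\lambda$ as in Lemma \ref{lem-perturb}. For large $n$ the pair $(\lambda_n,\lambda_0)$ satisfies $(S)$ with the same intervals $I_K$. By the first paragraph, $\lambda_n$ has a closed orbit $x_n\in[a]$ with
\[
T(x_n)\leq A\cdot\max(\lambda_n/\lambda_0)+1/n .
\]
The periods are bounded away from $0$ because $X_\lambda$ has no zeros. So a subsequence converges to a closed $\lambda$-orbit $x$ with $T(x)\leq A\cdot\max(\lambda/\lambda_0)$. If $x$ lies in $V\setminus L$, then $x\in[a]$ and we are done.

Otherwise $x=K^p$ for some $K$ and some $p\geq1$. Write $x_n=(\theta_n,z_n)$ in $N_K$. The $z$-component of $X_{\lambda_n}$ vanishes on $K$, so it has the form $B_n(\theta,z)z$, where the real $2\times2$ matrices $B_n$ converge uniformly to the corresponding matrix $B$ for $\lambda$. The functions $\eta_n=z_n/|z_n(0)|$ are $T(x_n)$-periodic and solve $\dot\eta_n=B_n(x_n(t))\,\eta_n$. A subsequence therefore converges to a non-zero $T(x)$-periodic solution $\eta$ of $\dot\eta=B(x(t))\,\eta$, which is the equation of the linearized flow along $K^p$. Let $q$ be the winding number of $\eta$. For large $n$ the loop $x_n\in[a]$ has class $(p,q)$, so $q/p$ is a critical slope. But Lemma \ref{lem-sturm} with $\nu=0$ gives $q/p=\rho_K(\lambda)\in I_K$, which contradicts $(S)$.
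\end{proof}

\begin{remark}
By \eqref{eq-stokes}, only $\lambda_0$-orbits of period at most $e^{c-b}A$ enter the proof. Fix $A'>A\cdot\max(\lambda/\lambda_0)/\min(\lambda/\lambda_0)$. It is then enough to impose the conditions defining a model on orbits of period at most $A'$, and to assume that the cycle bounds no chain of action at most $A'$. This is the version needed for perturbations of Morse--Bott forms, such as those used in \cite[Sections 5.3 and 6.1]{Momin}.
\end{remark}

\end{document}
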